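\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}

\title{The critical flux growth for the generalized Burgers equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generalized viscous Burgers equation on $\R^d$ with an $\alpha$-H\"older rough transport noise is globally well posed in $L^2$, for a class of fluxes of growth $|u|^{p+1}$, whenever $p\,(d-1-\alpha(d+1))<4$. The noise need not be divergence free, and in dimensions one and two every polynomial flux is covered. The threshold is sharp in this class: above it we construct a convex flux and a noise for which arbitrarily small data admit no finite-energy solution on any time interval.
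\end{abstract}

\section{Introduction}

The viscous Burgers equation
$$
\partial_t u=\partial_x^2u-u\partial_xu
$$
is the simplest model in which nonlinear transport competes with diffusion. Suppose that the particles carrying $u$ are also shaken by a rapidly oscillating velocity field $-\beta_j\dot Z^j$, where repeated indices are summed. Allowing a general flux and dimension, one arrives at
\begin{equation}\label{Main}
\partial_tu_t=\Delta u_t+\Div F(u_t)+\beta_j\cdot\nabla u_t\,\dot Z^j_t\qquad\text{on }(0,T]\times\R^d.
\end{equation}
Here $F:\R\to\R^d$, the $\beta_j$ are vector fields, and $Z$ lifts to a geometric $\alpha$-H\"older rough path. We take $u_0\in L^2(\R^d)$ and look for solutions with finite energy,
\begin{equation}\label{Energy}
\En(T):=\sup_{0\le t\le T}\|u_t\|_{L^2}^2+\int_0^T\|\nabla u_t\|_{L^2}^2\,dt<\infty .
\end{equation}

If $Z$ is smooth, the growth of $F$ plays no part in the energy estimate. The flux term is orthogonal to $u$, so that formally
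$$
\frac{d}{dt}\|u_t\|_{L^2}^2+2\|\nabla u_t\|_{L^2}^2=-(u_t^2,\Div\beta_j)\dot Z_t^j ,
$$
and Gronwall's lemma applies. If $Z$ is rough, the right hand side can be integrated only when one knows how fast $u^2$ moves, and the level $u=\xi$ moves at speed $|F'(\xi)|$. The flux therefore returns to the estimate unless the $\beta_j$ are divergence free.

The variational theory of such equations was built in \cite{BG,DGHT,HH}. Hocquet, Nilssen and Stannat \cite{HNS} compensated the noise by a space-time weight. They proved that \eqref{Main} is globally well posed for Lipschitz $F$, and locally well posed for $d=1$ and $F(u)=-\frac12u^2$. Later work gave a chain rule, local boundedness and a maximum principle for linear equations \cite{HN}, and treated quasilinear diffusions without a flux \cite{Hoc} and rough transport with irregular drifts \cite{GLN,NV}. Several of these papers need less regularity of $\beta$ than \cite{HNS}, whose assumption we keep. Superlinear fluxes have been handled for bounded solutions: see \cite{FG} for the inviscid equation, and \cite{ABT} for global $H^2$ solutions of the viscous Burgers equation on the circle with Brownian noise. We know of no earlier global result for superlinear $F$, data in $L^2$ and rough noise that is not divergence free.

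We show that the growth of the flux is a true obstruction, and we locate it. For a class of fluxes with $|F'(\xi)|\lesssim(1+|\xi|)^p$, which contains the polynomials and the pure powers, equation \eqref{Main} is globally well posed in $L^2$ if
\begin{equation}\label{Sub}
p\,\big(d-1-\alpha(d+1)\big)<4 .
\end{equation}
If the left hand side exceeds $4$, even local existence can fail in the same class. Since $\alpha>1/3$, condition \eqref{Sub} holds in the following cases, among others:
\begin{itemize}
\item[-] for every $p$ if $d\le2$;
\item[-] for every $p$ if $d=3$ and $Z$ is a Stratonovich Brownian path;
\item[-] for quadratic fluxes if $d\le8$.
\end{itemize}
In particular, the local solutions of \cite{HNS} are global.

The idea of a weighted energy comes from \cite{HNS}. We use a different weight for each dyadic level of $u$, obtained by averaging the Jacobian of the rough flow over a time adapted to the speed of that level. The flow itself is a standard tool \cite{CF,FG,GLN}. To show that fast levels decay, we use the interaction functional of Varadhan and Bony, which Golse and Perthame \cite{GP} applied to one-dimensional conservation laws. That convection in one direction combines with diffusion in the others is known for deterministic power fluxes from Escobedo, V\'azquez and Zuazua \cite{EVZ}. The passage from a gain of integrability to an $L^\infty$ bound by De Giorgi's method parallels the work of Serre and Silvestre \cite{SS} on the inviscid deterministic equation.

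\section{Notation and definitions}

\subsection{Sobolev spaces and fluxes}

We write $|\cdot|_n$ for the norm of $H^n=H^n(\R^d)$, $(\cdot,\cdot)$ for the integral of a product and its extensions by duality, and $a_+=\max(a,0)$. For $g\in H^1$ we shall use the Gagliardo--Nirenberg inequality and its consequence by H\"older's inequality,
\begin{equation}\label{GN}
\int|g|^{2+4/d}\le C|g|_0^{4/d}|\nabla g|_0^2,\qquad |g|_0^2\le C\,|\{g\ne0\}|^{2/d}\,|\nabla g|_0^2 .
\end{equation}
Throughout, $\alpha\in(1/3,1)$, and $F:\R\to\R^d$ is locally Lipschitz and normalized by $F(0)=0$.

\begin{definition}\label{Flux}
Let $p>0$. The flux $F$ satisfies $(H_p)$ if there are $K\ge1$, an exponent $q\in(0,p]$ with $q<\frac4{d(1-\alpha)}$, unit vectors $e_\pm$, and a function $c$ that is non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$, such that
\begin{gather}
(1+|\xi|)^q\le c(\xi)\le K(1+|\xi|)^p,\qquad c(2\xi)\le Kc(\xi)\qquad\text{for all }\xi,\label{H1}\\
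|F'(\xi)|\le c(\xi),\qquad e_\pm\cdot F'(\xi)\ge K^{-1}c(\xi)-K(1+|\xi|)^q\qquad\text{for a.e. }\pm\xi>0.\label{H2}
\end{gather}
\end{definition}

Thus $F'$ is unconstrained up to size $|\xi|^q$. Beyond that size it is comparable to $c$ and stays in a cone. The following fluxes satisfy $(H_p)$.
\begin{itemize}
\item[(a)] Every $F$ with $|F'(\xi)|\lesssim(1+|\xi|)^p$, if $p<\frac4{d(1-\alpha)}$. Take $q=p$ and $c=C(1+|\xi|)^p$. Condition \eqref{Sub} is then automatic. This covers all Lipschitz fluxes.
\item[(b)] Every polynomial of degree $p+1$, and the powers $|\xi|^{p+1}b$ and $|\xi|^p\xi b$ with $b\in\R^d\setminus\{0\}$. Take the same $c$ and a small $q$.
\item[(c)] Every $F\in C^1$ each of whose components is convex or concave, if $|F'(\xi)|\lesssim(1+|\xi|)^p$ and $|F'(2\xi)|\lesssim1+|F'(\xi)|$. Take a small $q$, vectors $e_\pm$ with entries $\pm d^{-1/2}$, and $c=(1+|\xi|)^q+|F'(0)|+\sum_i|F_i'(\xi)-F_i'(0)|$.
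\end{itemize}

\subsection{Rough paths, notion of solution, and main results}

For a smooth path $Z:[0,T]\to\R^J$ put $Z_{st}=Z_t-Z_s$ and $\ZZ^{ij}_{st}=\int_s^tZ^i_{sr}\,dZ^j_r$. The space $\mathscr C_g^\alpha([0,T];\R^J)$ of geometric rough paths $\Z=(Z,\ZZ)$ is the closure of these pairs for the norms
$$
[Z]_\alpha=\sup_{s<t}\frac{|Z_{st}|}{|t-s|^\alpha},\qquad [\ZZ]_{2\alpha}=\sup_{s<t}\frac{|\ZZ_{st}|}{|t-s|^{2\alpha}} .
$$
Following \cite{BG,HNS}, let
$$
A^1_{st}\varphi=\beta_j\cdot\nabla\varphi\,Z^j_{st},\qquad A^2_{st}\varphi=\beta_j\cdot\nabla(\beta_i\cdot\nabla\varphi)\,\ZZ^{ij}_{st}.
$$
The remainder of a path $u$ with drift $f$ is
\begin{equation}\label{Rem}
u^\natural_{st}=u_t-u_s-\int_s^tf_r\,dr-A^1_{st}u_s-A^2_{st}u_s .
\end{equation}

\begin{definition}\label{Sol}
A path $u\in C([0,T];L^2)\cap L^2([0,T];H^1)$ is a finite-energy solution of \eqref{Main} if, for every $\epsilon\in(0,T)$,
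\begin{itemize}
\item[(i)] $F(u)\in L^2([\epsilon,T]\times\R^d)$;
\item[(ii)] with $f=\Delta u+\Div F(u)$, there is $\zeta>1$ such that $|u^\natural_{st}|_{-3}\lesssim|t-s|^\zeta$ for $\epsilon\le s\le t\le T$.
\end{itemize}
\end{definition}

Condition (i) places the drift in $L^2([\epsilon,T];H^{-1})$. We stay away from $t=0$ because $F(u_0)$ need not be locally integrable. For the fluxes treated in \cite{HNS}, this definition is equivalent to the one given there, see Remark \ref{Same}.

Unless stated otherwise, constants $C$ depend only on $d,J,T,\alpha$, $[Z]_\alpha$, $[\ZZ]_{2\alpha}$, $\|\beta\|_{C^6_b}$ and $K,p,q$. Subscripts indicate further dependence.

\begin{theorem}\label{MainThm}
Let $d,J\ge1$, $T>0$, $\alpha\in(1/3,1)$, $\Z\in\mathscr C^\alpha_g([0,T];\R^J)$ and $\beta_j\in C^6_b(\R^d;\R^d)$. Suppose that $F$ satisfies $(H_p)$ and that $p\,(d-1-\alpha(d+1))<4$.

Then for every $u_0\in L^2$ equation \eqref{Main} has a unique finite-energy solution on $[0,T]$, and $u_0\mapsto u$ is continuous from $L^2$ to $C([0,T];L^2)$. The solution is bounded on $[\epsilon,T]\times\R^d$ for every $\epsilon>0$. If $u,\tilde u$ are solutions with $|u_0|_0,|\tilde u_0|_0\le R$, then $\En(T)\le C_R$ and
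\begin{equation}\label{L1}
\sup_{0\le t\le T}\|(u_t-\tilde u_t)_+\|_{L^1}\le C_R\|(u_0-\tilde u_0)_+\|_{L^1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Sharp}
Let $\alpha\in(1/3,1)$ and $p>0$ satisfy $p\,(d-1-\alpha(d+1))>4$. Let $J=1$ and $\beta(x)=(\sin x_1,0,\dots,0)$. There are a convex $f\in C^1(\R)$, for which $F=(-f,0,\dots,0)$ satisfies $(H_p)$, and a rough path $\Z\in\mathscr C_g^\alpha([0,1];\R)$ with the following property. There exist non-negative data $u_0$ of arbitrarily small $L^2$ norm such that \eqref{Main} has no finite-energy solution on $[0,T]$ for any $T\in(0,1]$.
\end{theorem}

We do not settle the case of equality in \eqref{Sub}. The flux and the path in Theorem \ref{Sharp} are constructed for the purpose, and we make no claim of ill-posedness for pure powers or for Brownian paths.

\paragraph{Outline of the proof.}
Section \ref{SecChain} derives a weighted chain rule. In Section \ref{SecEnergy} we show that the noise feeds a level of speed $c$ at a rate at most $Cc^{1-\alpha}$, and that under \eqref{Sub} such a level decays faster than this. The energy estimate follows, together with the integrability in time of $\|c(u_t)\|_{L^\infty}^{1-\alpha}$. Section \ref{SecProof} deduces \eqref{L1}, and from it existence and uniqueness. In Section \ref{SecSharp} we prove Theorem \ref{Sharp} by putting a fast level in resonance with the noise.

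\subsection{A chain rule}\label{SecChain}

Extend $Z$ as a constant after time $T$. Let $\phi_{st}$ be the flow of $dX=-\beta_j(X)\,d\Z^j$ from time $s$ to time $t$, with $\phi_{ts}=\phi_{st}^{-1}$, and let $D_{st}=\det\nabla\phi_{st}$. The transport operators and their adjoints are
$$
S_{st}w=w\circ\phi_{ts},\qquad S^*_{st}\varphi=D_{st}\,\varphi\circ\phi_{st},
$$
and $S_{rt}S_{sr}=S_{st}$ for all $r,s,t$. By Lemma \ref{FlowLemma} in the Appendix,
\begin{equation}\label{Flow1}
\|\phi_{st}-\mathrm{id}\|_{C^4_b}+\|D_{st}-1\|_{C^3_b}\le C|t-s|^\alpha\qquad\text{for all }s,t,
\end{equation}
and for $s\le t$,
\begin{equation}\label{Flow2}
|(S_{st}-I)w|_{-3}\le C|t-s|^\alpha|w|_{-2},\qquad |(S_{st}-I-A^1_{st}-A^2_{st})w|_{-3}\le C|t-s|^{3\alpha}|w|_0 .
\end{equation}
By \eqref{Flow1}, the $S_{st}$ are uniformly bounded on $H^n$ for $|n|\le3$ and strongly continuous on $L^2$.

\begin{lemma}\label{Mild}
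Let $\mathcal I\subset[0,T]$ be a compact interval, let $u:\mathcal I\to L^2$ be bounded, and let $f\in L^2(\mathcal I;H^{-1})$. If $|u^\natural_{st}|_{-3}\lesssim|t-s|^\zeta$ on $\mathcal I$ for some $\zeta>1$, then $v_t=S_{t0}u_t=u_t\circ\phi_{0t}$ satisfies
\begin{equation}\label{Lag}
v_t-v_s=\int_s^tS_{r0}f_r\,dr,\qquad s,t\in\mathcal I .
\end{equation}
The converse holds if in addition $f\in L^\infty(\mathcal I;H^{-2})$.
\end{lemma}

\begin{proof}
Let $R_{st}=u_t-S_{st}u_s-\int_s^tS_{rt}f_r\,dr$. Then $S_{t0}R_{st}$ is the difference of the two sides of \eqref{Lag}. By \eqref{Flow2},
$$
|u^\natural_{st}-R_{st}|_{-3}\le C|t-s|^{3\alpha}|u_s|_0+C|t-s|^\alpha\int_s^t|f_r|_{-2}\,dr .
$$
This proves the converse. For the direct statement, note that $S_{t0}R_{st}$ is additive over partitions of $[s,t]$. The estimate shows that the sum tends to zero in $H^{-3}$ with the mesh.
\end{proof}

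\begin{remark}\label{Same}
In \cite{HNS} a solution is a bounded path in $L^2$ that lies in $L^2([0,T];H^1)$ and satisfies (ii) with $\epsilon=0$. Let $F$ be Lipschitz, or let $d=1$ and $F(u)=-\frac12u^2$. By \eqref{GN} and the embedding $L^1(\R)\subset H^{-1}(\R)$, every $u$ of finite energy has $F(u)\in L^2([0,T]\times\R^d)$ and $f\in L^\infty([0,T];H^{-2})$. Moreover, \eqref{Lag} and $v\in L^2([0,T];H^1)$ imply continuity in $L^2$. Hence both definitions are equivalent to \eqref{Lag} on $[0,T]$.
\end{remark}

We call $m$ a \emph{weight} if $m_t=S^*_{t0}\mu_t$ for a function $\mu$ that is bounded and Lipschitz in $(t,x)$, with $\nabla^2\mu$ bounded. We then put $\mathring m_t=S^*_{t0}\partial_t\mu_t$.

\begin{lemma}\label{Chain}
Let $u=(u^1,\dots,u^n)$ be a vector of finite-energy solutions with drifts $f^i$, and let $m$ be a weight. Let $\Psi\in C^1(\R^n)$ have a Lipschitz gradient, with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Then $(\Psi(u_t),m_t)$ is locally absolutely continuous on $(0,T]$, and
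$$
\frac d{dt}(\Psi(u),m)=(f^i,\partial_i\Psi(u)\,m)+(\Psi(u),\mathring m).
$$
\end{lemma}

\begin{proof}
After the change of variables $x=\phi_{0t}(y)$ and by \eqref{Lag}, the claim reads
$$
\frac d{dt}(\Psi(v),\mu)=(\partial_tv^i,\partial_i\Psi(v)\mu)+(\Psi(v),\partial_t\mu).
$$
This holds for the spatial mollifications $v_\delta$ of $v$. On $[\epsilon,T]$ we have $\partial_tv_\delta\to\partial_tv$ strongly in $L^2_tH^{-1}$ and $\partial_i\Psi(v_\delta)\mu\to\partial_i\Psi(v)\mu$ weakly in $L^2_tH^1$, so the integrated identity passes to the limit.
\end{proof}

Let $\eta\in C^1(\R)$ with $\eta(0)=0$, let $\eta'$ be Lipschitz and piecewise $C^1$, and put $Q_\eta(\xi)=\int_0^\xi\eta'F'$. Assume that $\eta'$ has compact support or that $F$ is Lipschitz. Then for a.e.\ $t$,
\begin{equation}\label{Parts}
(\Delta u+\Div F(u),\eta'(u)\psi)=-(\eta''(u)|\nabla u|^2,\psi)-(\nabla\eta(u)+Q_\eta(u),\nabla\psi).
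\end{equation}
This holds for $\psi\in W^{1,\infty}$ if $\eta'(0)=0$, and for $\psi\in H^1\cap L^\infty$ if $\eta'$ has compact support. Indeed, $\nabla(\eta'(u)\psi)$ vanishes a.e.\ where $u\notin\operatorname{supp}\eta'$, so we may assume that $F$ is Lipschitz, and then $\eta'(u)\Div F(u)=\Div Q_\eta(u)$. If $\eta'(0)=0$, Lemma \ref{Chain} therefore gives
\begin{equation}\label{Entropy}
\frac d{dt}(\eta(u),m)=-(\eta''(u)|\nabla u|^2,m)+(\eta(u),\Delta m+\mathring m)-(Q_\eta(u),\nabla m).
\end{equation}
Since $|\eta(\xi)|+|Q_\eta(\xi)|\lesssim\xi^2$, the right hand side is integrable on $(0,T)$. By continuity, \eqref{Entropy} may be integrated from $t=0$.

\section{Energy estimates}\label{SecEnergy}

We begin with a heuristic account of \eqref{Sub}. A level of speed $c$ crosses a unit distance in time $1/c$. During that time the noise changes volumes by a factor $1+O(c^{-\alpha})$, so the energy of the level can grow at rate $c^{1-\alpha}$. On the other hand, the level rests on a much slower one, of height about $c^{1/p}$. If it survives for a time $t$, the slow level must fill a tube of length $ct$ and width $\sqrt t$. Finite energy forces $c^{2/p}\cdot ct\cdot t^{(d-1)/2}\lesssim1$, which means decay at rate $c^{(2+4/p)/(d+1)}$. Condition \eqref{Sub} says that this rate is the larger one.

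In this section the hypotheses of Theorem \ref{MainThm} are in force. They allow us to fix $\nu$, $\theta$ and $\kappa$ with
\begin{equation}\label{Exp}
1-\alpha<\nu<\theta\le\min\Big\{1,\ \frac4{dq},\ \frac{2+4/p}{d+1}\Big\},\qquad\kappa=q(\theta-\nu).
\end{equation}

\begin{theorem}\label{Apriori}
Every finite-energy solution with $|u_0|_0\le R$ satisfies $\En(T)\le C_R$. Moreover, for $t\in(0,T]$ and $k\ge2$,
\begin{gather}
\|c(u_t)\|_{L^\infty}\le C_R\,t^{-1/\nu},\label{Speed}\\
\big|(|u_t|-k)_+\big|_0^2\le C\big|(|u_0|-k)_+\big|_0^2+C_R\,k^{-\kappa}.\label{Tail}
\end{gather}
\end{theorem}

The function $-u$ solves \eqref{Main} with the flux $-F(-\xi)$, which satisfies $(H_p)$ with the function $c(-\xi)$. It is therefore enough to study positive levels. We fix a solution $u$ and a time $\tau\le T$, and for $k\ge0$ and $s\le\tau$ we put
$$
U(k,s)=\sup_{s\le t\le\tau}|(u_t-k)_+|_0^2+\int_s^\tau|\nabla(u_t-k)_+|_0^2\,dt .
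$$
This quantity is non-increasing in $k$ and in $s$, and it is at most $\En(\tau)$.

\subsection{Weight functions}

Fix a smooth partition of unity $(\omega_i)_{i\ge0}$ on $[0,\infty)$, with $\omega_i\ge0$ and $|\omega_i'|\lesssim2^{-i}$. We take $\omega_0$ supported in $[0,2]$, and $\omega_i$ supported in $[2^{i-1},2^{i+1}]$ for $i\ge1$. Choose $\epsilon_0\in(0,\frac12]$ such that
\begin{equation}\label{Eps0}
2\epsilon_0\sum_i\big(\omega_i(\xi)+\xi|\omega_i'(\xi)|\big)\le1\qquad\text{for }\xi\ge0 .
\end{equation}
For $L\ge1$ let $h=h_0/L$, and let $m^L$ be the weight associated with $\mu_t=h^{-1}\int_t^{t+h}D_{0r}\,dr$. Since $S^*_{t0}D_{0r}=D_{tr}$, we have
$$
m^L_t=\frac1h\int_t^{t+h}D_{tr}\,dr,\qquad \mathring m^L_t=\frac{D_{t,t+h}-1}h .
$$
By \eqref{Flow1} we can fix $h_0>0$ so that, for all $L\ge1$,
\begin{equation}\label{Weight}
\|m^L_t-1\|_{C^2_b}\le\epsilon_0L^{-\alpha},\qquad|\Delta m^L|+|\mathring m^L|+L|\nabla m^L|\le CL^{1-\alpha}.
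\end{equation}

For bounded data one weight is enough, and $(H_p)$ is not needed.

\begin{proposition}\label{Bounded}
Let $F$ be locally Lipschitz, and let $u_0\in L^2$ with $|u_0|\le M$. There is a unique bounded finite-energy solution, and it satisfies $|u|\le M$. The difference of two such solutions has energy at most $C'|u_0-\tilde u_0|_0^2$, where $C'$ depends on $F$ only through its Lipschitz constant on $[-M,M]$.
\end{proposition}

\begin{proof}
By modifying $F$ outside a bounded interval, we may assume that it is Lipschitz. Equation \eqref{Lag} reads
$$
(\partial_tv,\psi)+a_t(v,\psi)=(G_t(v),\psi),\qquad a_t(v,\psi)=\big(\nabla S_{0t}v,\nabla(D_{t0}S_{0t}\psi)\big),
$$
where $G_t(v)=S_{t0}\Div F(S_{0t}v)$. The forms $a_t$ are uniformly bounded on $H^1$ and satisfy $a_t(v,v)\ge C^{-1}|v|_1^2-C|v|_0^2$. By the theorem of J.-L.~Lions \cite[Theorem 10.9]{Bre}, the linear problem with datum in $L^2$ and right hand side in $L^2_tH^{-1}$ is well posed in $C_tL^2\cap L^2_tH^1$. The maps $G_t:L^2\to H^{-1}$ are uniformly Lipschitz. A contraction argument on intervals of fixed length gives a solution on $[0,T]$, and Lemma \ref{Mild} shows that it is a finite-energy solution.

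For the difference $w$ of two solutions, Lemma \ref{Chain} and Young's inequality give
$$
\frac d{dt}(w^2,m^1)+\frac12|\nabla w|_0^2\le C'(w^2,m^1).
$$
This yields uniqueness and the last claim. Finally, $\eta(\xi)=(|\xi|-M)_+^2$ is convex and satisfies $|Q_\eta|\le\operatorname{Lip}(F)\,\eta$. Hence \eqref{Entropy} with $m=m^1$ and Gronwall's lemma give $\eta(u)=0$.
\end{proof}

For unbounded solutions we give each dyadic level its own weight.

\begin{lemma}\label{Levels}
For $k\ge0$ and $s\le\tau$,
\begin{equation}\label{LevelEnergy}
U(k,s)\le C|(u_s-k)_+|_0^2+C\int_s^\tau\!\!\int c(u)^{1-\alpha}(u-k)_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_i(\xi)=\int_0^\xi2(r-k)_+\omega_i(r)\,dr$ and $L_i=c(2^{i+1})$. Then $\sum_i\eta_i(\xi)=(\xi-k)_+^2$ and $|Q_{\eta_i}|\le L_i\eta_i$. By \eqref{H1}, we have $L_i\le Cc(\xi)$ wherever $\eta_i(\xi)>0$. Thus \eqref{Entropy} and \eqref{Weight} give
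$$
\frac d{dt}(\eta_i(u),m^{L_i})+(\eta_i''(u)|\nabla u|^2,m^{L_i})\le C\int c(u)^{1-\alpha}\eta_i(u).
$$
The $\eta_i$ are not convex. However, by \eqref{Eps0}, on $\{u>k\}$ we have
$$
\sum_i\eta_i''(u)\,m^{L_i}\ge2-\epsilon_0\sum_i|\eta_i''(u)|\ge1 .
$$
Integrate in time and sum over $i$, using dominated convergence for the gradient terms and monotone convergence for the others. Since $\frac12\le m^{L_i}\le\frac32$, this gives \eqref{LevelEnergy}.
\end{proof}

\subsection{Interaction of two levels}

We now control the last term of \eqref{LevelEnergy}. Let $\vartheta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix $s\le\tau$. For $\lambda\ge1$ put $\eta_\lambda(\xi)=\vartheta(\xi/\lambda)^2$ and
$$
N_\lambda=\int_s^\tau\!\!\int\eta_\lambda(u),\qquad V_\lambda=\lambda^{-2}U(\lambda,s),\qquad M_\lambda=V_\lambda+c(\lambda)^{1-\alpha}N_\lambda .
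$$
These numbers are finite, and
\begin{equation}\label{Vlambda}
\sup_{s\le t\le\tau}\int\eta_\lambda(u_t)+\int_s^\tau\!\!\int\Big(|\eta_\lambda''(u)|\,|\nabla u|^2+|\nabla\vartheta(u/\lambda)|^2\Big)\le CV_\lambda .
\end{equation}
We measure position by the transported coordinate $X_t(x)=-e_+\cdot\phi_{t0}(x)$. By \eqref{Flow1} there is $T_*>0$ such that $|\nabla X_t+e_+|\le1/(4K^2)$ for $t\le T_*$. We call the level $\lambda$ \emph{fast} if $c(\lambda)>2K^2(3\lambda)^q$.

\begin{lemma}\label{Inter}
There is $\Lambda_0\ge1$ with the following property. Let $\tau\le T_*$, let $\lambda\ge\Lambda_0$ be fast, and define $\ell$ and $\lambda'$ by
$$
\ell=c(\lambda)^{-\theta/2},\qquad16K^2(4\lambda')^p=c(\lambda).
$$
Then $1\le\lambda'\le\lambda/2$, and
\begin{equation}\label{InterEst}
\int_s^\tau\!\!\iint_{|x-y|\le\ell}\eta_\lambda(u_t(x))\,\eta_{\lambda'}(u_t(y))\,dx\,dy\,dt\le\frac{C\ell}{c(\lambda)}\,M_\lambda M_{\lambda'} .
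\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\lambda'$ follow from $\lambda^q\le c(\lambda)\le K(2\lambda)^p$ when $\Lambda_0$ is large.

We first write the equation for an arbitrary level $\lambda\ge1$. Let $m=m^{c(\lambda)}$ and $\rho_\lambda=\eta_\lambda(u)m$. As $\eta_\lambda'\ge0$, we have $Q_{\eta_\lambda}(u)=W_\lambda\,\eta_\lambda(u)$, where $W_\lambda$ is a weighted average of $F'$ over $[\lambda,2\lambda]$. For $\chi\in C^2_b(\R)$, the function $m\chi(X)$ is the weight associated with $\mu_t(y)\chi(-e_+\cdot y)$. Hence \eqref{Entropy} gives
\begin{equation}\label{OneLevel}
\frac d{dt}(\rho_\lambda,\chi(X))=(r_\lambda,\chi(X))+\big(\rho_\lambda,\ b_\lambda\chi'(X)+|\nabla X|^2\chi''(X)\big),
\end{equation}
where
\begin{align*}
r_\lambda&=-\eta_\lambda''(u)|\nabla u|^2m+\eta_\lambda(u)\big(\Delta m+\mathring m-W_\lambda\cdot\nabla m\big),\\
b_\lambda&=-W_\lambda\cdot\nabla X+\Delta X+2m^{-1}\nabla m\cdot\nabla X .
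\end{align*}
Since $|W_\lambda|\le Kc(\lambda)$, estimates \eqref{Weight} and \eqref{Vlambda} yield
\begin{equation}\label{Mass}
\sup_{s\le t\le\tau}\|\rho_\lambda\|_{L^1}+\int_s^\tau\|r_\lambda\|_{L^1}\,dt\le CM_\lambda .
\end{equation}

Now take $\lambda,\lambda'$ as in the statement and write $c=c(\lambda)$. Let $\chi(z)=\arctan(z/\ell)$ and
$$
I(t)=\iint\rho_\lambda(t,x)\,\rho_{\lambda'}(t,y)\,\chi\big(X_t(x)-X_t(y)\big)\,dx\,dy .
$$
With $\chi$ and its derivatives evaluated at $X_t(x)-X_t(y)$, we have
\begin{multline}\label{TwoLevel}
I'=\iint\big(r_\lambda(x)\rho_{\lambda'}(y)+\rho_\lambda(x)r_{\lambda'}(y)\big)\chi\\
+\iint\rho_\lambda(x)\rho_{\lambda'}(y)\Big[\big(b_\lambda(x)-b_{\lambda'}(y)\big)\chi'+\big(|\nabla X(x)|^2+|\nabla X(y)|^2\big)\chi''\Big].
\end{multline}
Indeed, for a kernel $\chi_1(z)\chi_2(z')$ the corresponding identity follows from \eqref{OneLevel} and the Leibniz rule. The kernel $\chi(z-z')$ is a bounded pointwise limit, together with two derivatives, of finite sums of such products: cut it off and expand in a Fourier series. Dominated convergence then gives \eqref{TwoLevel} in integrated form.

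Since $\lambda$ is fast, \eqref{H2} gives $e_+\cdot W_\lambda\ge c/(2K)$. Also $|W_{\lambda'}|\le K(4\lambda')^p=c/(16K)$ and $|\nabla X|\le2$. Therefore
$$
-W_\lambda\cdot\nabla X\ge\frac c{2K}-\frac{Kc}{4K^2}=\frac c{4K},\qquad|W_{\lambda'}\cdot\nabla X|\le\frac c{8K}.
$$
Furthermore $|\chi''|\le\ell^{-1}\chi'\le c^{1/2}\chi'$. For large $\Lambda_0$, the square bracket in \eqref{TwoLevel} is thus at least
$$
\Big(\frac c{8K}-C-8c^{1/2}\Big)\chi'\ge\frac c{16K}\,\chi'\ge0 .
$$
If $|x-y|\le\ell$, then $|X(x)-X(y)|\le2\ell$ and $\chi'\ge1/(5\ell)$. Integrating \eqref{TwoLevel} over $[s,\tau]$, and using $|\chi|\le\pi/2$ and \eqref{Mass}, we obtain \eqref{InterEst}.
\end{proof}

\begin{proposition}\label{Gain}
For every $E\ge1$ there is $T_E\in(0,1]$ such that, if $\tau\le T_E$ and $\En(\tau)\le E$, then
\begin{equation}\label{GainEst}
\int_s^\tau\!\!\int_{\{u>2k\}}c(u)^\nu u^2\le C_E\,k^{-\kappa}\,U(k,s)\qquad\text{for all }k\ge1,\ s\le\tau .
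\end{equation}
\end{proposition}

\begin{proof}
We claim that for all $\lambda\ge1$,
\begin{equation}\label{Induct}
N_\lambda\le A\,c(\lambda)^{-\theta}V_\lambda\qquad\text{and}\qquad M_\lambda\le2V_\lambda,
\end{equation}
where $A=2C_1E^2$ and $C_1\ge1$ is the constant in the two estimates below. Choose $\Lambda\ge\Lambda_0$ with $Ac(\Lambda)^{1-\alpha-\theta}\le1$. For $\lambda\ge\Lambda$, the first inequality in \eqref{Induct} then implies the second. By \eqref{Vlambda} we have $N_\lambda\le C\tau V_\lambda$, so both inequalities hold for $\lambda\le\Lambda$ if $T_E\le T_*$ is small.

We argue by induction over the ranges $\lambda\le2^j\Lambda$. Let $\lambda>\Lambda$, and assume \eqref{Induct} for all levels in $[1,\lambda/2]$. Write $c=c(\lambda)$ and $g=\vartheta(u/\lambda)$.

Suppose first that $\lambda$ is not fast, so that $c\le C\lambda^q$. Since $|\{g_t\ne0\}|\le E\lambda^{-2}$ and $\theta q\le4/d$, estimates \eqref{GN} and \eqref{Vlambda} give
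$$
N_\lambda\le CE^{2/d}\lambda^{-4/d}V_\lambda\le C_1E^2c^{-\theta}V_\lambda .
$$

Suppose now that $\lambda$ is fast, and let $\ell,\lambda'$ be as in Lemma \ref{Inter}. If $g(y)\ne0$, then $u(y)>2\lambda'$ and $\eta_{\lambda'}(u(y))=1$. Hence
$$
g(x)^2\le|g(x)-g(y)|^2+\eta_\lambda(u(x))\,\eta_{\lambda'}(u(y)).
$$
Average over $|y-x|\le\ell$ and integrate in $x$ and $t$. Using $|g(\cdot+z)-g|_0\le|z|\,|\nabla g|_0$, \eqref{Vlambda} and \eqref{InterEst}, we get
$$
N_\lambda\le C\ell^2V_\lambda+C\ell^{1-d}c^{-1}M_\lambda M_{\lambda'} .
$$
By the induction hypothesis, $M_{\lambda'}\le2E(\lambda')^{-2}\le CEc^{-2/p}$. By \eqref{Exp}, $\ell^{1-d}c^{-1-2/p}\le c^{-\theta}=\ell^2$. Consequently
$$
N_\lambda\le C_1Ec^{-\theta}M_\lambda\le\tfrac12Ac^{-\theta}V_\lambda+\tfrac12N_\lambda .
$$
This proves \eqref{Induct}.

Finally, let $\lambda=2^jk$ with $j\ge0$. On $\{2\lambda<u\le4\lambda\}$ we have $\eta_\lambda(u)=1$ and $c(u)^\nu u^2\le Cc(\lambda)^\nu\lambda^2$. The integral over this set is therefore at most
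$$
CA\,c(\lambda)^{\nu-\theta}U(\lambda,s)\le CA\,\lambda^{-\kappa}U(k,s).
$$
Summing over $j$ gives \eqref{GainEst}.
\end{proof}

\subsection{The proof of Theorem \ref{Apriori}}

\emph{Step 1: the energy on a short interval.}
Lemma \ref{Levels} with $k=0$, applied to $u$ and $-u$, gives a constant $C_0\ge1$ with
$$
\En(\tau)\le C_0R^2+C_0\int_0^\tau\!\!\int c(u)^{1-\alpha}u^2 .
$$
Let $E=C_0R^2+2$. If $\tau\le T_E$ and $\En(\tau)\le E$, then by \eqref{GainEst} the double integral is at most $K(1+2k)^p\tau E+C_Ek^{-\kappa}$ for every $k\ge1$. Choose first $k$ and then $T_1\le\min(T_E,T)$, depending only on $R$, so that this is at most $1/C_0$ for $\tau\le T_1$. For such $\tau$, the bound $\En(\tau)\le E$ implies $\En(\tau)\le E-1$. Since $\En$ is continuous and $\En(0)<E$, it follows that $\En(T_1)\le E$. Estimates \eqref{LevelEnergy} and \eqref{GainEst} then give \eqref{Tail} for $t\le T_1$.

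\medskip
\emph{Step 2: boundedness.}
We show that for any $E\ge1$, if $\tau\le T_E$ and $\En(\tau)\le E$, then
\begin{equation}\label{SpeedLoc}
\|c(u_t)\|_{L^\infty}\le C_E\,t^{-1/\nu},\qquad0<t\le\tau .
\end{equation}
Apply \eqref{LevelEnergy} at level $2k$, and average over initial times in $[s,s+\delta]\subset[0,\tau]$. By \eqref{GainEst},
$$
U(2k,s+\delta)\le C_E\Big(1+\frac1{\delta\,c(k)^\nu}\Big)k^{-\kappa}\,U(k,s).
$$
Fix an integer $n$ with $n\kappa\ge1+p(d+2)/2$, and let $k\ge1$ satisfy $t\,c(k)^\nu\ge1$. Using the last inequality $n$ times with $\delta=t/(2n)$, we find
\begin{equation}\label{Decay}
U(2^nk,t/2)\le C_E\,k^{-n\kappa}.
\end{equation}
The same holds with $2^jk$ in place of $k$. Put $k_0=2^{n+1}k$. Then $|\{u_r>2^jk_0\}|\le C_E(2^jk)^{-n\kappa}$ for $r\in[t/2,\tau]$ and $j\ge0$, and so
$$
\int_{t/2}^\tau\int_{\{u>k_0\}}c(u)^{(d+2)/2}\le C_E\sum_{j\ge0}(2^jk)^{p(d+2)/2-n\kappa}\le\frac{C_E}k .
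$$
By H\"older's inequality and \eqref{GN}, for $l\ge k_0$ and $s\ge t/2$,
$$
\int_s^\tau\!\!\int c(u)^{1-\alpha}(u-l)_+^2\le C_E\,k^{-2/(d+2)}\,U(l,s).
$$
If $k$ is at least some constant $k_E\ge1$, this term can be absorbed in \eqref{LevelEnergy}, leaving $U(l,s)\le C|(u_s-l)_+|_0^2$. Lemma \ref{DeGiorgi}, together with \eqref{Decay} and $t^{-1}\le c(k)\le Ck^p$, now gives
$$
u_t\le k_0+C_E\,k^{pd/4-n\kappa/2}\le C_E\,k .
$$
Take $k=2^jk_E$, where $j\ge0$ is the least integer with $t\,c(k)^\nu\ge1$. Then $c(k)\le\max\{c(k_E),Kt^{-1/\nu}\}$. The doubling property gives $c((u_t)_+)\le C_Et^{-1/\nu}$. The same argument for $-u$ completes the proof of \eqref{SpeedLoc}.

\medskip
\emph{Step 3: the whole interval.}
Steps 1 and 2 prove the theorem on $[0,T_1]$. By \eqref{H1} they also give $|u_{T_1}|\le M$, with $M$ depending only on $R$.

Next apply Step 2 with $E'=1+\En(T)$, which is finite by definition, after moving the origin of time to an arbitrary point of $[0,T)$. It shows that $u$ is bounded on $[T_1,T]\times\R^d$. On this interval $u$ is therefore the solution of Proposition \ref{Bounded}, so $|u|\le M$ and its energy is at most $C_R$. This proves $\En(T)\le C_R$ and \eqref{Speed}. For $t\ge T_1$, the left hand side of \eqref{Tail} vanishes if $k\ge M$ and is at most $C_R$ otherwise, so \eqref{Tail} holds as well.
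\hfill$\qed$

\section{Proof of Theorem \ref{MainThm}}\label{SecProof}

\subsection{Stability in $L^1$}

The difference of two solutions is not known in advance to be integrable. We therefore first compare truncations, as in the theory of renormalized solutions \cite{BM}.

\begin{lemma}\label{Kato}
Let $u,\tilde u$ be finite-energy solutions. Let $\Gamma$ be smooth, with $\Gamma(0)=0$, $0\le\Gamma'\le1$ and $\Gamma'$ compactly supported. Let $L\ge1$ satisfy $|F'|\le L$ a.e.\ on $\operatorname{supp}\Gamma'$. Put
$$
w=\Gamma(u)-\Gamma(\tilde u),\qquad g=\Gamma''(\tilde u)|\nabla\tilde u|^2-\Gamma''(u)|\nabla u|^2 .
$$
Then for $0\le s\le t\le T$,
$$
\|(w_t)_+\|_{L^1}\le\exp\big\{CL^{-\alpha}+CL^{1-\alpha}(t-s)\big\}\Big(\|(w_s)_+\|_{L^1}+\int_s^t\|g_r\|_{L^1}\,dr\Big).
$$
\end{lemma}

\begin{proof}
Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$, $j'=1$ on $[\epsilon,\infty)$ and $j''\le2/\epsilon$. For $0<\delta\le1/L$ consider the integrable weight
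$$
m_t=m^L_t\exp\big\{-\delta(1+|\phi_{t0}|^2)^{1/2}\big\}.
$$
By \eqref{Flow1} and \eqref{Weight}, it satisfies $|\Delta m|+|\mathring m|+L|\nabla m|\le CL^{1-\alpha}m$. Let $G=Q_\Gamma(u)-Q_\Gamma(\tilde u)$. Since $\Gamma'\ge0$, we have $|G|\le L|w|$.

Apply Lemma \ref{Chain} with $\Psi(a,b)=j(\Gamma(a)-\Gamma(b))$, and \eqref{Parts} with $\eta=\Gamma$ and $\psi=j'(w)m$. This gives
$$
\frac d{dt}(j(w),m)=-\big(j''(w)(\nabla w+G)\cdot\nabla w,m\big)+(j(w),\Delta m+\mathring m)-(j'(w)G,\nabla m)+(j'(w)g,m).
$$
The first term on the right is at most $\frac14(j''(w)|G|^2,m)\le\frac12L^2\epsilon\|m\|_{L^1}$. The remaining terms sum to at most $CL^{1-\alpha}(w_+,m)+(|g|,m)$. Integrate in time, which by continuity is allowed also from $s=0$. Then let $\epsilon\to0$, apply Gronwall's lemma, and let $\delta\to0$. The claim follows because $\sup m^L/\inf m^L\le\exp\{CL^{-\alpha}\}$.
\end{proof}

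\begin{proposition}\label{Stab}
Any two finite-energy solutions with $|u_0|_0,|\tilde u_0|_0\le R$ satisfy \eqref{L1}.
\end{proposition}

\begin{proof}
Let $y(t)=\|(u_t-\tilde u_t)_+\|_{L^1}\in[0,\infty]$. Fix $t>0$ and put $t_i=2^{-i}t$. By \eqref{Speed}, on $[t_{i+1},t_i]$ both solutions take values in the bounded interval $\{\xi:c(\xi)\le C_Rt_i^{-1/\nu}\}$, which we may assume contains $[-1,1]$. Choose $\Gamma$ equal to the identity on this interval, with $\Gamma'$ supported in its dilate by $2$. Lemma \ref{Kato} applies with $g=0$ and $L=KC_Rt_i^{-1/\nu}$, and gives
$$
y(t_i)\le\exp\big\{C_Rt_i^{\alpha/\nu}+C_Rt_i^{1-(1-\alpha)/\nu}\big\}\,y(t_{i+1}).
$$
Since $\nu>1-\alpha$, the exponents are summable. Hence $y(t)\le C_R\limsup_{s\to0}y(s)$.

To bound the upper limit, fix one admissible $\Gamma_1$ equal to the identity on $[-1,1]$, and take $\Gamma(\xi)=k\Gamma_1(\xi/k)$. By the energy estimate,
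$$
\|u_s-\Gamma(u_s)\|_{L^1}+\|\tilde u_s-\Gamma(\tilde u_s)\|_{L^1}+\int_0^T\|g_r\|_{L^1}\,dr\le\frac{C_R}k\qquad\text{for all }s\in[0,T].
$$
Apply Lemma \ref{Kato} on $[0,s]$ and let $s\to0$ with $k$ fixed. This gives $\limsup_{s\to0}y(s)\le Cy(0)+C_R/k$, with constants independent of $k$. It remains to let $k\to\infty$.
\end{proof}

\subsection{Existence}

Let $|u_0|_0\le R$. Let $u^k$ be the solution given by Proposition \ref{Bounded} for the datum $u^k_0=\max(-k,\min(u_0,k))$. For $k'\ge k$ we have $\|u_0^k-u_0^{k'}\|_{L^1}\le R^2/k$. Splitting two functions $a,b$ at height $l$ shows that
$$
|a-b|_0\le\big(2l\|a-b\|_{L^1}\big)^{1/2}+\big|(|a|-l)_+\big|_0+\big|(|b|-l)_+\big|_0 .
$$
Hence \eqref{L1} and \eqref{Tail} give, for every $l\ge2$,
\begin{equation}\label{Cauchy}
\sup_{0\le t\le T}|u^k_t-u^{k'}_t|_0\le C_R(l/k)^{1/2}+C\big|(|u_0|-l)_+\big|_0+C_R\,l^{-\kappa/2}.
\end{equation}
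Thus $u^k$ converges in $C([0,T];L^2)$ to some $u$ with initial value $u_0$. By Theorem \ref{Apriori}, $u$ belongs to $L^2([0,T];H^1)$.

By \eqref{Speed} and \eqref{H1}, the $u^k$ are uniformly bounded on $[\epsilon,T]\times\R^d$. Hence $u$ is bounded there, $F(u^k)\to F(u)$ in $C([\epsilon,T];L^2)$, and the drifts converge in $C([\epsilon,T];H^{-2})$. We can pass to the limit in \eqref{Lag}, and Lemma \ref{Mild} shows that $u$ is a finite-energy solution.

\subsection{Uniqueness and continuity}

Uniqueness follows from Proposition \ref{Stab}, applied to $(u,\tilde u)$ and to $(\tilde u,u)$. By \eqref{Cauchy}, the convergence $u^k\to u$ is uniform for $u_0$ in a compact subset of $L^2$. Each map $u_0\mapsto u^k$ is Lipschitz from $L^2$ to $C([0,T];L^2)$ by Proposition \ref{Bounded}. Therefore $u_0\mapsto u$ is continuous, and Theorem \ref{MainThm} is proved.
\hfill$\qed$

\section{Proof of Theorem \ref{Sharp}}\label{SecSharp}

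We realize the picture from the beginning of Section \ref{SecEnergy}. A tall bump travels at speed $c$ along a low, thin tube, and a noise of frequency $c$ stretches it. Fix $\alpha'\in(\alpha,1)$ and $p'\in(0,p)$ with
\begin{equation}\label{Super}
\tfrac12(1-\alpha')(d+1)>1+2/p' .
\end{equation}
In this section $c$ is a number and $C$ depends only on $d$. The function $f$ satisfies $f(0)=0$, and $f'$ is continuous, non-decreasing and equal to $1$ on $(-\infty,1]$. The path $Z$ is scalar and $\alpha'$-H\"older with $Z_0=0$, and $\ZZ_{st}=\frac12Z_{st}^2$. Mollifying $Z$ shows that $\Z\in\mathscr C^\alpha_g$.

\subsection{A comparison principle}

Write $y=(y_1,y')$. The flow is $\phi_{0t}(y)=(\Phi(Z_t,y_1),y')$, where $\partial_z\Phi=-\sin\Phi$ and $\Phi(0,y_1)=y_1$. From $\tan(\Phi/2)=e^{-z}\tan(y_1/2)$ we get
$$
\sigma(t,y_1):=\frac1{\partial_{y_1}\Phi(Z_t,y_1)}=\cosh Z_t+\sinh Z_t\cos y_1 .
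$$
If $u$ is a finite-energy solution, then by \eqref{Lag} the function $v_t=u_t\circ\phi_{0t}$ solves
\begin{equation}\label{Explicit}
\partial_tv=\mathcal Lv-\sigma\,\partial_1f(v),\qquad\mathcal Lv=\sigma\partial_1(\sigma\partial_1v)+\Delta_{y'}v,\qquad v_0=u_0 .
\end{equation}

\begin{lemma}\label{Compare}
Let $u$ be a finite-energy solution on $[0,\tau]$ with $u_0\ge0$. Then $v\ge0$. Suppose further that $\psi\in C^{1,2}([0,\tau]\times\R^d)$, that $\{\psi>0\}$ is bounded, that $\psi_0\le u_0$, and that
$$
\mathcal P\psi:=\partial_t\psi-\mathcal L\psi+\sigma f'(v)\,\partial_1\psi\le0\qquad\text{a.e. on }\{v<\psi\}.
$$
Then $\psi\le v$.
\end{lemma}

\begin{proof}
We run the following argument first for $\psi=0$, which gives $v\ge0$, and then for general $\psi$. In both cases $w=(\psi-v)_+$ belongs to $C_tL^2\cap L^2_tH^1$, and in the second case it has bounded support.

Both $w$ and $\nabla w$ vanish a.e.\ on $\{v\ge B\}$, where $B=\sup\psi_+$. When testing \eqref{Explicit} with $w$ we may therefore replace $f(v)$ by $f(\min(v,B))\in H^1$. For a.e.\ $t>0$ this gives
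$$
\frac12\frac d{dt}|w|_0^2\le(\mathcal Lw,w)-(\sigma f'(v)\partial_1w,w)\le C'|w|_0^2 .
$$
The last step uses Young's inequality, the bound $0\le f'(v)\le f'(B)$ on $\{w>0\}$, and the boundedness of $\sigma$, $1/\sigma$ and $\partial_1\sigma$. Since $|w_t|_0\to0$ as $t\to0$, we conclude that $w=0$.
\end{proof}

\subsection{Growth of the energy}

Fix an integer $N\ge1$ and put $\delta=2\arctan e^{-N}$. For large $c$ define
\begin{gather*}
a=c^{1/p'},\qquad\epsilon=c^{-\alpha'},\qquad\tau=\frac\pi c\Big\lceil\frac N{\pi\epsilon}\Big\rceil,\\
L=32c\tau,\qquad\ell=(8d\tau)^{1/2},\qquad\lambda=\delta^{-1/4}\ell^{-(d-1)/2},
\end{gather*}
and
$$
g(y)=a\Big(4-\frac{y_1^2}{L^2}-\frac{|y'|^2}{\ell^2}\Big)_++\lambda\Big(4-\frac{y_1^2}{\delta^2}-\frac{4|y'|^2}{\ell^2}\Big)_+ .
$$
As $c\to\infty$ with $N$ fixed, we have $c\epsilon\tau=N+O(\epsilon)$, $\tau\to0$ and $L\to\infty$. By \eqref{Super},
$$
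a^2L\,\ell^{d-1}\le C_N\,c^{1+2/p'-(1-\alpha')(d+1)/2}\longrightarrow0 .
$$
Since $\lambda^2\delta\ell^{d-1}=\delta^{1/2}$, it follows that for large $c$,
\begin{equation}\label{Small}
a\le\lambda\qquad\text{and}\qquad|g|_0\le C\delta^{1/4}.
\end{equation}

\begin{lemma}\label{Inflate}
The following holds for all $c$ above a threshold depending only on $N,d,\alpha',p'$. Suppose that $f'=c$ on $[a,4\lambda]$, that $|Z|\le2\epsilon$ on $[0,\pi/c]$, and that $Z_t=-2\epsilon\sin(ct)$ on $[\pi/c,\tau]$. Then every finite-energy solution on $[0,\tau]$ with $u_0\ge g$ satisfies $|u_\tau|_0\ge C^{-1}\delta^{-1/4}$.
\end{lemma}

\begin{proof}
For large $c$ we have $\sigma\le2$, $|\partial_1\sigma|\le1$ and $L\ge1$.

\emph{The tube persists.} Let
$$
\psi=a\Big(4-\frac{y_1^2}{L^2}-\frac{|y'|^2}{\ell^2}-\frac t\tau\Big).
$$
On $\{v<\psi\}$ we have $|y_1|\le2L$ and $0\le f'(v)\le c$. There, for large $c$,
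$$
\frac{\mathcal P\psi}a\le-\frac1\tau+\frac8{L^2}+\frac8L+\frac{2d}{\ell^2}+\frac{8c}L\le-\frac1{2\tau}+16\le0 .
$$
By Lemma \ref{Compare},
\begin{equation}\label{Tube}
v\ge a\qquad\text{on }\{t\le\tau,\ |y_1|\le L,\ |y'|\le\ell\}.
\end{equation}

\emph{The bump follows the characteristics.} Let $\xi_t$ be the flow on $\R$ of $\dot\xi=c\,\sigma(t,\xi)$, and let $Y_t=\xi_t^{-1}$, so that $\partial_tY+c\sigma\partial_1Y=0$. The first two spatial derivatives of $c\sigma$ are $O(c\epsilon)$, and $c\epsilon\tau\le N+\pi$. Hence $|\partial_1Y|+|\partial_1^2Y|\le C_N$. Now let
$$
\psi=\lambda\Big(4-\frac{Y_t(y_1)^2}{\delta^2}-\frac{4|y'|^2}{\ell^2}-\frac{2t}\tau\Big).
$$
On $\{v<\psi\}$ we have $|Y|\le2\delta$, $|y'|\le\ell$ and $|y_1|\le2\delta+2c\tau\le L$. By \eqref{Tube}, $a\le v\le4\lambda$ on this set, so $f'(v)=c$. There, for large $c$,
$$
\frac{\mathcal P\psi}\lambda\le-\frac2\tau+C_N+\frac{8d}{\ell^2}=-\frac1\tau+C_N\le0 .
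$$
Since $Z_\tau=0$, we have $u_\tau=v_\tau$. Lemma \ref{Compare} gives
\begin{equation}\label{Bump}
u_\tau\ge\tfrac34\lambda\qquad\text{on }\{\xi_\tau(-\delta)\le y_1\le\xi_\tau(\delta),\ |y'|\le\ell/4\}.
\end{equation}

\emph{The characteristics separate.} We use the classical method of averaging. Let $z_t=\xi_t(\pm\delta)-ct$. Then $\dot z=cZ_t\cos(ct+z)+O(c\epsilon^2)$. In particular $\dot z=O(c\epsilon)$ and $z_{\pi/c}=\pm\delta+O(\epsilon)$. On $[\pi/c,\tau]$,
$$
\dot z=c\epsilon\big(\sin z-\sin(2ct+z)\big)+O(c\epsilon^2).
$$
Therefore $\hat z=z-\frac\epsilon2\cos(2ct+z)$ satisfies
$$
\frac{d\hat z}{dt}=c\epsilon\big(\sin\hat z+O(\epsilon)\big).
$$
By the choice of $\delta$, the solution of $z'=\sin z$ started at $\pm\delta$ equals $\pm\pi/2$ at time $N$. Since $c\epsilon(\tau-\pi/c)=N+O(\epsilon)$, Gronwall's lemma gives $|z_\tau\mp\pi/2|\le C_N\epsilon$. Thus $\xi_\tau(\delta)-\xi_\tau(-\delta)\ge1$ for large $c$. By \eqref{Bump}, $|u_\tau|_0^2\ge C^{-1}\lambda^2\ell^{d-1}=C^{-1}\delta^{-1/2}$.
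\end{proof}

\subsection{Non-existence}

Put $c_0=\lambda_0=1$. For $N=1,2,\dots$ we choose $c=c_N$ inductively, and attach the index $N$ to the objects above. We take $c_N\ge2c_{N-1}$ so large that \eqref{Small} and Lemma \ref{Inflate} apply, and that
$$
\tau_N\le1/c_{N-1},\qquad a_N\ge4\lambda_{N-1},\qquad c_N(4\lambda_{N-1}/a_N)^p\le c_{N-1}.
$$
The last condition can be met because $c_N=a_N^{p'}$ and $p'<p$.

Let $f'=1$ on $(-\infty,4]$, and let
$$
f'(\xi)=\min\Big\{c_N,\ \max\big\{c_{N-1},\,c_N(\xi/a_N)^p\big\}\Big\}\qquad\text{on }[4\lambda_{N-1},4\lambda_N].
$$
Then $f'$ is continuous and non-decreasing, and it equals $c_N$ on $[a_N,4\lambda_N]$. Moreover $\xi^{-p}f'(\xi)$ is non-increasing on $(0,\infty)$. Hence $f'(\xi)\le(1+|\xi|)^p$ and $f'(2\xi)\le2^pf'(\xi)$, so $F$ satisfies $(H_p)$ by example (c).

Let $Z_t=-2\epsilon_N\sin(c_Nt)$ on $[\pi/c_N,\tau_N]$, and let $Z=0$ outside these intervals. The intervals are disjoint. Each piece vanishes at its endpoints and has $\alpha'$-H\"older seminorm at most $4$, so $Z$ is $\alpha'$-H\"older. Also $|Z|\le2\epsilon_N$ on $[0,\pi/c_N]$.

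Finally let $u_0=\sum_{N\ge N_0}g_N$. By \eqref{Small}, $|u_0|_0\le Ce^{-N_0/4}$, which is as small as we wish. Suppose that a finite-energy solution existed on some interval $[0,T]$. Lemma \ref{Inflate} would then give $|u_{\tau_N}|_0\ge C^{-1}e^{N/4}$ for all large $N$, contradicting \eqref{Energy}.
\hfill$\qed$

\begin{remark}
The failure does not depend on the details of Definition \ref{Sol}. The data $g_N$ are bounded and compactly supported, and they tend to zero in $L^2$. Their global bounded solutions, given by Proposition \ref{Bounded}, have $L^2$ norms that tend to infinity at the times $\tau_N\to0$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Estimates for the flow}

We use two facts from \cite[Chapters 10 and 11]{FV}. In both, the constants depend only on the dimensions, $\alpha$, $T$ and the norms of $\Z$ and of the vector fields.

First, for $\beta_j\in C^6_b$ the maps $\phi_{st}$ are $C^4$ diffeomorphisms. Their derivatives of orders one to four are uniformly bounded and solve the formally differentiated equations. The inverse flow is the flow driven by the time-reversed rough path.

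Second, a solution of $dY=V_j(Y)\,d\Z^j$ with $V_j\in C^2_b$ satisfies Davie's estimate
\begin{equation}\label{Davie}
Y_t-Y_s=V_j(Y_s)Z^j_{st}+(V_i\cdot\nabla V_j)(Y_s)\,\ZZ^{ij}_{st}+O(|t-s|^{3\alpha}).
\end{equation}

\begin{lemma}\label{FlowLemma}
Estimates \eqref{Flow1} and \eqref{Flow2} hold.
\end{lemma}

\begin{proof}
Consider the system for $(\phi,\nabla\phi,\dots,\nabla^4\phi)$. After a cut-off in the derivative variables, which stay bounded, its vector fields are in $C^2_b$. Applying \eqref{Davie} in both directions of time gives \eqref{Flow1}.

We prove \eqref{Flow2} in dual form. Let $h=\phi_{st}-\mathrm{id}$. We may assume that $|t-s|$ is so small that $\|\nabla h\|_{L^\infty}\le\frac12$, since otherwise the estimates follow from the boundedness of the operators. Composition with $\mathrm{id}+rh$, $r\in[0,1]$, is then uniformly bounded on $L^2$. Taylor's formula gives
\begin{gather*}
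|\varphi\circ\phi_{st}-\varphi|_0\le C|t-s|^\alpha|\varphi|_1,\\
\big|\varphi\circ\phi_{st}-\varphi-h\cdot\nabla\varphi-\tfrac12\nabla^2\varphi(h,h)\big|_0\le C|t-s|^{3\alpha}|\varphi|_3 .
\end{gather*}
Applying the first bound to $\varphi$, $\nabla\varphi$ and $\nabla^2\varphi$, and using \eqref{Flow1}, we get $|S^*_{st}\varphi-\varphi|_2\le C|t-s|^\alpha|\varphi|_3$.

Next let $b_j=\Div\beta_j$. By Liouville's equation $dD=-D\,b_j(\phi)\,d\Z^j$ and \eqref{Davie}, up to uniform errors $O(|t-s|^{3\alpha})$,
$$
h=-\beta_jZ^j_{st}+(\beta_i\cdot\nabla\beta_j)\ZZ^{ij}_{st},\qquad D_{st}=1-b_jZ^j_{st}+\Div(\beta_ib_j)\ZZ^{ij}_{st}.
$$
Multiply the expansions of $D_{st}$ and $\varphi\circ\phi_{st}$, and use $Z^i_{st}Z^j_{st}=\ZZ^{ij}_{st}+\ZZ^{ji}_{st}$. Up to an error of $L^2$ norm at most $C|t-s|^{3\alpha}|\varphi|_3$, we find that $S^*_{st}\varphi$ equals
$$
\varphi-\Div(\beta_j\varphi)Z^j_{st}+\Div\big(\beta_i\Div(\beta_j\varphi)\big)\ZZ^{ij}_{st}=(I+A^1_{st}+A^2_{st})^*\varphi .
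$$
This is the second estimate in \eqref{Flow2}.
\end{proof}

\subsection{De Giorgi's lemma}

We include the classical iteration in the form used above.

\begin{lemma}\label{DeGiorgi}
Let $0<t\le\tau$ and $k_0\ge0$. Suppose that $U(l,s)\le A|(u_s-l)_+|_0^2$ for all $l\ge k_0$ and $s\in[t/2,t]$. Then
$$
u_t\le k_0+C_A\,t^{-d/4}\,U(k_0,t/2)^{1/2}.
$$
\end{lemma}

\begin{proof}
For $H>0$ let $l_j=k_0+H(1-2^{-j})$, $s_j=t(1-2^{-j-1})$ and $U_j=U(l_j,s_j)$. Average the hypothesis at level $l_{j+1}$ over $s\in[s_j,s_{j+1}]$. Since $u-l_j\ge2^{-j-1}H$ on $\{u>l_{j+1}\}$, inequality \eqref{GN} gives
$$
U_{j+1}\le\frac{2^{j+2}A}t\Big(\frac{2^{j+1}}H\Big)^{4/d}\int_{s_j}^\tau\!\int(u-l_j)_+^{2+4/d}\le\frac{CA}{tH^{4/d}}\,B^j\,U_j^{1+2/d},
$$
where $B=2^{1+4/d}$. If $CAt^{-1}H^{-4/d}U_0^{2/d}\le B^{-d/2}$, then $U_j\le B^{-jd/2}U_0$ by induction. Hence $(u_t-k_0-H)_+=0$ for every such $H$.
\end{proof}

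\end{document}
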